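\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cstar}{$C^*$}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbF}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[An algebra not elementarily equivalent to its opposite]{A simple nuclear $C^*$-algebra not elementarily equivalent to its opposite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a simple, separable, unital, nuclear \cstar-algebra $A$ and a polynomial equation which has a solution in $A$, but whose complex conjugate has no solution in $A$, even approximately. Thus $A$ and its opposite have different first-order theories. We also arrange that $A$ has no full embedding into a matrix algebra over an ultrapower of $A^{\op}$. Consequently, no model of the theory of $A$ is Morita equivalent to its opposite.
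\end{abstract}

\maketitle

\subsection*{Significance statement}
Complex matrices cannot tell $i$ from $-i$: if a polynomial equation has a solution in $n\times n$ matrices, then so does the equation with conjugated coefficients. Simple amenable \cstar-algebras are among the closest infinite-dimensional relatives of the matrix algebras. Some of them admit no global symmetry resembling complex conjugation, but the known proofs of this use infinitely many elements of the algebra at once. We construct a simple amenable \cstar-algebra in which a single equation tells $i$ from $-i$, with a fixed margin of error. The asymmetry therefore survives approximation, and it is shared by every algebra with the same first-order properties.

\section{Introduction}

Reversing the order of multiplication in a \cstar-algebra $A$ produces its opposite, $A^{\op}$. The adjoint operation identifies $A^{\op}$ with the complex conjugate of $A$. The first factors not isomorphic to their opposites are due to Connes \cite{connes}. They led to simple separable \cstar-algebras with this property \cite{phillips-PAMS}, and then to exact ones \cite{phillips-viola}; for purely infinite exact examples see \cite{moradi-pi}. Among continuous-trace algebras, examples come from the Dixmier--Douady class \cite{rosenberg,phillips-cts}. Farah and Hirshberg \cite{FH} used Jensen's diamond to obtain nonseparable examples which are both simple and nuclear, and Moradi \cite{moradi} has recently found a separable one.

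In these simple nuclear examples, the asymmetry is established by a global argument. The algebras of \cite{FH} are unions of chains of unital copies of $\cO_2$ or of the CAR algebra. Unital endomorphisms of these two algebras are approximately inner, so the chains are elementary, and their unions are elementarily equivalent to their opposites. The proof in \cite{moradi} first shows that an antiautomorphism would act trivially on $K_0$. That step uses divisibility by arbitrarily high powers of primes, and it does not apply to maps which are only approximately antimultiplicative on a finite set.

This leaves open whether the asymmetry of a simple nuclear \cstar-algebra can be local, that is, visible in finitely many elements up to a fixed error. We show that it can. For the model theory of \cstar-algebras we refer to \cite{muenster}.

\begin{theorem}\label{T.main}
There is a simple, separable, unital, nuclear \cstar-algebra which is not elementarily equivalent to its opposite.
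\end{theorem}

The construction gives considerably more. For a $*$-polynomial $Q$ in noncommuting variables, let $\overline Q$ be obtained by conjugating its coefficients. Call a $*$-homomorphism $\varphi\colon C\to E$ between unital \cstar-algebras \emph{$n$-full} if there are $v_1,\dots,v_n\in E$ with
\[
\sum_{j=1}^n v_j^*\varphi(1)v_j=1.
\]
Call it \emph{full} if it is $n$-full for some $n$, or equivalently if $\varphi(1)$ lies in no proper ideal.

\begin{theorem}\label{T.main+}
There is a \cstar-algebra $A$ for which all of the following hold.
\begin{enumerate}
\item\label{I.basic} $A$ is simple, separable, unital and nuclear, and it has a unique tracial state. It is an inductive limit of finite direct sums of homogeneous \cstar-algebras.
\item\label{I.poly} There is a $*$-polynomial $Q$ with coefficients in $\bbZ[i]$ such that $Q$ has a zero in $A$, while $\|\overline Q(x)\|\geq 1$ for every tuple $x$ in $A$.
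\item\label{I.full} For every ultrafilter $\cU$ and every $m\geq 1$, there is no full $*$-homomorphism from $A$ into $M_m((A^{\op})^{\cU})$.
\item\label{I.morita} If a \cstar-algebra is elementarily equivalent to $A$, or lies between $A$ and an ultrapower of $A$, then it is not Morita equivalent to its opposite.
\item\label{I.local} There are a finite set $F\subseteq A$ and $\varepsilon>0$ such that no \cstar-subalgebra of $A$ which contains $1_A$, and contains $F$ up to $\varepsilon$, is isomorphic to its opposite.
\end{enumerate}
\end{theorem}

No axioms beyond ZFC are used. By \eqref{I.local}, the algebra $A$ cannot be locally approximated by unital complexifications of real \cstar-algebras, or by unital untwisted groupoid \cstar-algebras (see \cite{buss-sims}).

The proof has two parts. In Section~\ref{S.obstruct} we find a homogeneous \cstar-algebra whose Dixmier--Douady class $\delta$ satisfies an identity that $-\delta$ does not satisfy, and we convert this into an obstruction to solving a finite system of norm inequalities. A relation of mixed parity among characteristic classes was used to distinguish a bundle from its opposite in \cite[Remark~4.2]{DHP}.

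In Section~\ref{S.construct} we carry such obstructions into a simple inductive limit. Following Villadsen \cite{villadsen}, we twist the point evaluations by line bundles over projective spaces. Villadsen's methods have been used to rule out particular configurations in simple \cstar-algebras, for instance in \cite{DHTW}, \cite{robert-rordam} and \cite{moradi}, by computing characteristic classes adapted to the configuration. We use instead the localization argument of equivariant cohomology \cite{borel,quillen}, applied to the space of all solutions. This works for an arbitrary finite system of norm inequalities, and it requires no stability of the relations.

We do not settle the question, raised in \cite{FH}, whether every Kirchberg algebra is isomorphic to its opposite; see Remark~\ref{R.limits}.

We fix some conventions. A \emph{building block} is the algebra $B$ of continuous sections of a locally trivial bundle of full matrix algebras over a finite CW complex $X$. The space $X$ need not be connected. We call it the spectrum of $B$, and we write $B_\omega$ for the fibre at $\omega\in X$. The Dixmier--Douady class is denoted by $\delta(B)\in H^3(X;\bbZ)$. For bundles of matrix algebras over a compact space, this class is natural and additive under tensor products. It vanishes for the endomorphism bundle of a vector bundle, changes sign on passing to the opposite, and is unchanged on cutting down by a nowhere zero projection (see \cite{raeburn-williams,rosenberg}).

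For compact metrizable spaces we use \v Cech cohomology, and the following three facts about it (see \cite[Chapter~6]{spanier}). Coefficients are in $\bbF_p$.
\begin{itemize}
\item[(H1)] If $W_1\supseteq W_2\supseteq\cdots$ are compact, then a class on $W_1$ which vanishes on $\bigcap_j W_j$ vanishes on some $W_j$.
\item[(H2)] If a compact space is the union of closed sets $W_0,\dots,W_k$, and the class $u_j$ vanishes on $W_j$ for each $j$, then $u_0u_1\cdots u_k=0$.
\item[(H3)] (Vietoris--Begle.) A continuous surjection of compact spaces, all of whose fibres have the cohomology of a point, induces an isomorphism in cohomology.
\end{itemize}

\section{Obstructing solutions}\label{S.obstruct}

The lemmas of this section supply the new obstruction that will be introduced at each stage of the construction.

\begin{definition}\label{D.system}
A \emph{system} $\Sigma$ is a finite set of conditions $\|P(x)\|\leq c$, where $c>0$ and $P$ is a $*$-polynomial, possibly with a constant term, in a fixed finite tuple $x$ of noncommuting variables. A \emph{solution} of $\Sigma$ in a unital \cstar-algebra is a tuple of contractions satisfying the conditions. It is \emph{strict} if each condition holds with strict inequality.

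For a building block $B$ with spectrum $X$, let
\[
S(\Sigma,B):=\{(\omega,b):\omega\in X\text{ and $b$ is a solution of $\Sigma$ in $B_\omega$}\}.
\]
This is a compact metrizable subspace of a vector bundle over $X$. We say that $\Sigma$ is \emph{obstructed} in $B$ if for some prime $p$ the map
\[
H^*(X;\bbF_p)\to H^*(S(\Sigma,B);\bbF_p)
\]
induced by the projection is not injective.
\end{definition}

A solution in $B$ gives a continuous section of $S(\Sigma,B)\to X$. Hence a system which is obstructed in $B$ has no solution in $B$. A system which is obstructed in a direct summand of $B$ is obstructed in $B$.

Let $p\equiv 3\pmod 4$ be a prime. Write $\beta$ for the mod $p$ Bockstein and $\mathcal P^j$ for the Steenrod powers. For an integral class $\delta$ of degree $3$, with mod $p$ reduction $\delta_p$, put
\[
w_p(\delta):=(\beta \mathcal P^1\delta_p)^{(p^2+1)/2}-(\beta \mathcal P^p\mathcal P^1\delta_p)^{(p+1)/2}.
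\]
The classes in parentheses have degrees $2p+2$ and $2p^2+2$. Therefore $w_p$ is a natural operation with values in degree $(p+1)(p^2+1)$. The first exponent is odd and the second is even. Note that $w_p(\delta)=0$ whenever $\delta$ has finite order prime to $p$.

\begin{lemma}\label{L.seed}
For every prime $p\equiv 3\pmod 4$ there is a building block $B_p$, with all fibres isomorphic to $M_p$, such that
\[
p\,\delta(B_p)=0,\qquad w_p(\delta(B_p))=0,\qquad w_p(-\delta(B_p))\neq 0.
\]
\end{lemma}

\begin{proof}
Let $G:=(\bbZ/p)^2$. The ring $H^*(BG;\bbF_p)$ is the tensor product of an exterior algebra on classes $a,b$ of degree $1$ and a polynomial algebra on $x:=\beta a$ and $y:=\beta b$. The group $H^3(BG;\bbZ)\cong H^2(G;\bbT)$ is cyclic of order $p$. It is generated by the integral Bockstein of $ab$, whose mod $p$ reduction is $xb-ay$.

The $p\times p$ clock and shift matrices define a projective representation of $G$ with nontrivial multiplier. The associated bundle over $BG$, with fibre $M_p$, therefore has a nonzero Dixmier--Douady class $\delta$. Thus $p\delta=0$ and $\delta_p=c(xb-ay)$ for some $c\in\bbF_p^\times$. The Cartan formula gives
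\[
\beta\mathcal P^1\delta_p=c(x^py-xy^p),\qquad
\beta\mathcal P^p\mathcal P^1\delta_p=c(x^{p^2}y-xy^{p^2}).
\]
Let $\alpha$ be the first of these classes raised to the power $(p^2+1)/2$, and let $\gamma$ be the second raised to the power $(p+1)/2$. These are nonzero polynomials, and the largest powers of $x$ dividing them are different. So they are linearly independent. It follows that $w_p(-\delta)=-\alpha-\gamma$ is not a scalar multiple of $w_p(\delta)=\alpha-\gamma$.

Put $d:=(p+1)(p^2+1)$, and let $Y\to BG$ be the principal fibration with fibre $K(\bbF_p,d-1)$ classified by $w_p(\delta)$. In its Serre spectral sequence, the only differential that can hit $H^d(BG;\bbF_p)$ is the transgression of the fundamental class of the fibre. Hence the kernel of $H^d(BG;\bbF_p)\to H^d(Y;\bbF_p)$ is spanned by $w_p(\delta)$. On $Y$ we therefore have $w_p(\delta)=0$ and $w_p(-\delta)\neq0$.

The latter class pairs nontrivially with a homology class of $Y$, so it remains nonzero on some finite complex $X$ mapping to $Y$. Let $B_p$ be the section algebra of the pullback of our bundle to $X$.
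\end{proof}

Next we show that the identity $w_p(\delta)=0$ passes along any family of representations with fewer than $p$ irreducible summands. The summands may collide and cannot be chosen continuously. We deal with this by a device familiar from the study of spaces of commuting matrices (see \cite{baird}).

\begin{lemma}\label{L.sheets}
Let $p\equiv3\pmod 4$ be a prime and let $r\geq1$. Let $C$ and $B$ be building blocks, with spectra $Y$ and $X$. Suppose that
\begin{enumerate}
\item every irreducible representation of $C$ has dimension at least $r$,
\item every irreducible representation of $B$ has dimension less than $pr$, and
\item $w_p(\delta(C))=0$.
\end{enumerate}
Let $S$ be the space of pairs $(\omega,\varphi)$, where $\omega\in X$ and $\varphi\colon C\to B_\omega$ is a nonzero $*$-homomorphism. Then the pullback of $w_p(\delta(B))$ to $S$ is zero.
\end{lemma}

\begin{proof}
The topology on $S$ is that of pointwise convergence in local trivializations, and $S$ is compact and metrizable. The ranks of the images under $\varphi$ of the central projections of $C$ are locally constant on $S$. So is, therefore, the number $l$ of nonzero irreducible summands of $\varphi$, counted with multiplicity. By our assumptions $1\leq l<p$. It suffices to consider the clopen subset $S_l$ on which $l$ has a given value.

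Let $\tilde S$ be the compact space of all $(\omega,\varphi,e_1,\dots,e_l)$ such that $(\omega,\varphi)\in S_l$ and the $e_j$ are nonzero, mutually orthogonal projections in $B_\omega$ which commute with $\varphi(C)$ and add up to $\varphi(1)$. If the multiplicities of the distinct irreducible summands of $\varphi$ are $l_1,\dots,l_h$, then
\[
\varphi(1)B_\omega\varphi(1)\cap\varphi(C)'\cong M_{l_1}\oplus\dots\oplus M_{l_h},
\qquad l_1+\dots+l_h=l.
\]
Thus each $e_j$ is a minimal projection of this algebra.

We claim that $H^*(S_l;\bbF_p)\to H^*(\tilde S;\bbF_p)$ is injective. The symmetric group $\fS_l$ acts freely on $\tilde S$ by permuting the $e_j$. Its order is prime to $p$, so by the transfer $H^*(\tilde S/\fS_l;\bbF_p)$ injects into $H^*(\tilde S;\bbF_p)$. The map $\tilde S/\fS_l\to S_l$ is onto, and its fibre over $(\omega,\varphi)$ is
\[
\prod_{j=1}^h \mathrm{Fl}(l_j)/\fS_{l_j},
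\]
where $\mathrm{Fl}(k)$ is the manifold of ordered $k$-tuples of mutually orthogonal lines in $\bbC^k$. This manifold has cohomology only in even degrees, and its Euler characteristic is $k!$. For $k<p$, the transfer shows that the mod $p$ cohomology of the free quotient $\mathrm{Fl}(k)/\fS_k$ is also concentrated in even degrees. The quotient has Euler characteristic $1$, so it has the mod $p$ cohomology of a point. The claim now follows from (H3).

At a point of $\tilde S$, the map $c\mapsto e_1\varphi(c)$ is a $*$-homomorphism of $C$ onto the matrix algebra $e_1B_\omega e_1$. Its restriction to the centre of $C$ is evaluation at a point of $Y$, and this defines a continuous map $f\colon\tilde S\to Y$. The same homomorphisms give an isomorphism from the pullback along $f$ of the bundle of $C$ onto the bundle with fibres $e_1B_\omega e_1$. Writing $q\colon\tilde S\to X$ for the projection, we obtain
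\[
f^*\delta(C)=q^*\delta(B).
\]
Hence $q^*w_p(\delta(B))=f^*w_p(\delta(C))=0$. By the claim, $w_p(\delta(B))$ already vanishes on $S_l$.
\end{proof}

By compactness, finitely many approximate relations of $C$ suffice to produce the same obstruction.

\begin{lemma}\label{L.system}
In the situation of Lemma~\ref{L.sheets}, suppose in addition that $w_p(\delta(B))\neq0$, and let $n\geq1$. Then there is a system $\Sigma$, whose polynomials have coefficients in $\bbQ(i)$, such that
\begin{enumerate}
\item $\Sigma$ is obstructed in $B$, and
\item $\Sigma$ has a strict solution in every unital \cstar-algebra that receives an $n$-full $*$-homomorphism from $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $C$ is finitely generated, because $C(Y)$ is finitely generated and $C$ is a finitely generated $C(Y)$-module. Fix a generating tuple of contractions $a=(a_1,\dots,a_d)$ with $a_1=1$. Let $P_1,P_2,\dots$ list the $*$-polynomials in $d$ variables over $\bbQ(i)$ without constant term. For $t\geq1$, let $\Sigma(t)$ be the following system in the variables $x_1,\dots,x_d,v_1,\dots,v_n$:
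\[
\|P_j(x)\|\leq\|P_j(a)\|+\frac1t\quad(j\leq t),
\qquad
\Bigl\|\sum_{j=1}^n v_j^*x_1v_j-1\Bigr\|\leq\frac1t .
\]
If $\varphi$ is $n$-full, as witnessed by $v_1,\dots,v_n$, then the elements $\varphi(1)v_j$ are contractions. Together with $\varphi(a)$ they form a strict solution of every $\Sigma(t)$.

The compact spaces $S(\Sigma(t),B)$ decrease with $t$. Let $(\omega,b,v)$ lie in their intersection $W$. Then $\|P_j(b)\|\leq\|P_j(a)\|$ for all $j$, so $a\mapsto b$ extends to a $*$-homomorphism $\varphi\colon C\to B_\omega$. It is nonzero because $\sum_j v_j^*\varphi(1)v_j=1$. Thus the projection $W\to X$ factors continuously through the space $S$ of Lemma~\ref{L.sheets}, and the nonzero class $w_p(\delta(B))$ vanishes on $W$. By (H1) it vanishes on $S(\Sigma(t),B)$ for some $t$. Put $\Sigma:=\Sigma(t)$.
\end{proof}

\section{Localization and the construction}\label{S.construct}

To make an inductive limit simple, one adds point evaluations to the connecting maps. This enlarges the fibres and creates many new solutions to any given system. We now show that twisting the added summand prevents these solutions from destroying an obstruction.

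Fix $s\geq1$. For $z\in\bbT$ let $g_z:=\diag(1,z,\dots,z)\in M_{1+s}$. Regard $S^{2N+1}$ as the unit sphere of $\bbC^{N+1}$, and put
\[
D_{N,s}:=\{f\in C(S^{2N+1},M_{1+s}): f(z\xi)=g_zf(\xi)g_z^*\text{ for all }z\text{ and }\xi\}.
\]
This is the endomorphism algebra of a vector bundle over $\CP^N$, so it is a building block with $\delta(D_{N,s})=0$. It contains the constant functions with values in $\bbC\oplus M_s$. We write $e:=1\oplus0$, and $\iota(y):=0\oplus y$ for $y\in M_s$. Sending $f$ to the function $\xi\mapsto f(\bar\xi)^{\mathrm t}$ is an antiautomorphism, so $D_{N,s}^{\op}\cong D_{N,s}$.

\begin{lemma}\label{L.localization}
Suppose that a system $\Sigma$ is obstructed in a building block $B$, and let $s\geq1$. Then $\Sigma$ is obstructed in $B\otimes D_{N,s}$ for all sufficiently large $N$.
\end{lemma}

\begin{proof}
Let $X$ be the spectrum of $B$. Fix a prime $p$ and a nonzero class $u\in H^d(X;\bbF_p)$ which vanishes on $S(\Sigma,B)$. All cohomology in this proof has coefficients in $\bbF_p$, and we use the same letter for a class and its pullbacks.

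The circle acts on $Z:=S(\Sigma,B\otimes M_{1+s})$ by conjugating every entry of a solution by $1\otimes g_z$. For a closed invariant set $W\subseteq Z$, put
\[
W_N:=(S^{2N+1}\times W)/\bbT,
\]
with the diagonal action. Then $S(\Sigma,B\otimes D_{N,s})$ is $Z_N$, with its natural map to $X\times\CP^N$. Let $t\in H^2(\CP^N)$ be the Euler class of the Hopf bundle. Its pullback to $W_N$ is the Euler class of the principal circle bundle $S^{2N+1}\times W\to W_N$.

We shall find $k$, independent of $N$, such that $ut^k$ vanishes on $Z_N$ for all $N\geq d$. This proves the lemma, since $ut^k\neq0$ on $X\times\CP^N$ when $N\geq k$.

We first consider a neighbourhood of the fixed point set $F\subseteq Z$. A fixed point over $\omega$ is a solution in the block diagonal algebra $B_\omega\otimes(\bbC\oplus M_s)$. Projection onto the first block is a unital $*$-homomorphism onto $B_\omega$, so it takes solutions to solutions. Hence the map from $F_N=\CP^N\times F$ to $X$ factors through $S(\Sigma,B)$, and $u$ vanishes on $F_N$.

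For $\zeta\in Z$, let $\rho(\zeta)$ be the largest norm of an off-diagonal block of an entry of $\zeta$. The function $\rho$ is continuous and invariant, and its zero set is $F$. By (H1), applied in $Z_d$, there is $\eta>0$ such that $u$ vanishes on $U_d$, where $U:=\{\rho\leq\eta\}$.

Let $N\geq d$. The inclusion $S^{2d+1}\times U\subseteq S^{2N+1}\times U$ induces isomorphisms in cohomology in degrees at most $2d$. Compare the Gysin sequences of the circle bundles over $U_d$ and $U_N$. By the five lemma and induction on the degree, $H^j(U_N)\to H^j(U_d)$ is an isomorphism for $j\leq2d$. Therefore $u$ vanishes on $U_N$ for every $N\geq d$.

Now consider the compact set $\{\rho\geq\eta\}$. For each of its points there is a continuous function $h\colon Z\to\bbC$, nonzero at that point, such that $h(z\cdot\zeta)=zh(\zeta)$. To see this, view each entry of a solution $\zeta$ over $\omega$ as a matrix over $B_\omega$, indexed by $0,\dots,s$. At the given point, some entry or its adjoint has a nonzero coefficient in a position $(j,0)$ with $j\geq1$. Denote this coefficient, as a function of $\zeta$, by $b(\zeta)\in B_\omega$. It satisfies $b(z\cdot\zeta)=zb(\zeta)$, and we take $h(\zeta):=\tr(c(\omega)^*b(\zeta))$ for a suitable $c\in B$.

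By compactness, $\{\rho\geq\eta\}$ is covered by finitely many closed invariant sets $V^1,\dots,V^k$, on each of which such a function $h$ has no zeros. The function $h/|h|$ trivializes the circle bundle over $V^j_N$. Thus $t$ vanishes on $V^j_N$ for every $j$ and every $N$. Since
\[
Z_N=U_N\cup V^1_N\cup\dots\cup V^k_N,
\]
(H2) shows that $ut^k$ vanishes on $Z_N$ for all $N\geq d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main+}]
Let $(m_k,n_k)$, for $k\geq1$, enumerate the pairs of positive integers, with $(m_1,n_1)=(1,1)$. Choose primes $p_1<p_2<\cdots$ with $p_k\equiv3\pmod4$ and $p_k>m_k$. We recursively define building blocks $A_k$, unital embeddings $\varphi_k\colon A_k\to A_{k+1}$, and systems $\Sigma_k$ with coefficients in $\bbQ(i)$, so that the following hold.
\begin{itemize}
\item[(a)] $p_1\cdots p_k\,\delta(A_k)=0$.
\item[(b)] $\Sigma_k$ has a strict solution in every unital \cstar-algebra that receives an $n_k$-full $*$-homomorphism from $A_k$.
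\item[(c)] For every $j\leq k$, the system $\Sigma_j$ is obstructed in $M_{m_j}(A_k^{\op})$.
\end{itemize}
We treat the embeddings as inclusions, and we fix a dense sequence in each $A_k$ as soon as this algebra is defined.

Let $A_1:=B_{p_1}$ be given by Lemma~\ref{L.seed}. Obtain $\Sigma_1$ from Lemma~\ref{L.system}, with $C=A_1$, $B=A_1^{\op}$, $r=p=p_1$ and $n=1$.

Suppose that $A_k$ and $\Sigma_1,\dots,\Sigma_k$ have been defined. Choose a finite direct sum of point evaluations $\pi_k\colon A_k\to M_{s_k}$ which preserves the norms of the first $k$ terms of the dense sequences of $A_1,\dots,A_k$. Put $p:=p_{k+1}$ and $s:=ps_k$. Since
\[
M_{m_j}((A_k\otimes D_{N,s})^{\op})\cong M_{m_j}(A_k^{\op})\otimes D_{N,s},
\]
Lemma~\ref{L.localization} and (c) provide an $N$ such that, for every $j\leq k$, the system $\Sigma_j$ is obstructed in this algebra. Define
\begin{align*}
A_{k+1}&:=(A_k\otimes D_{N,s})\oplus(B_p\otimes M_{s_k}),\\
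\varphi_k(a)&:=\bigl(a\otimes e+1\otimes\iota(1_p\otimes\pi_k(a)),\ 1\otimes\pi_k(a)\bigr).
\end{align*}
Then $\varphi_k$ is a unital embedding. The algebra $A_{k+1}$ satisfies (a), and it satisfies (c) for $j\leq k$.

It remains to find $\Sigma_{k+1}$. Every irreducible representation of $A_{k+1}$ has dimension at least $s$. The class $w_p(\delta(A_{k+1}))$ vanishes on the spectrum of the first summand by (a) for $A_k$, and on the spectrum of the second by Lemma~\ref{L.seed}. Consider the direct summand
\[
B:=M_{m_{k+1}}((B_p\otimes M_{s_k})^{\op})
\]
of $M_{m_{k+1}}(A_{k+1}^{\op})$. Its irreducible representations have dimension $m_{k+1}s<ps$, and
\[
w_p(\delta(B))=w_p(-\delta(B_p))\neq0.
\]
Lemma~\ref{L.system}, with $C=A_{k+1}$, $r=s$ and $n=n_{k+1}$, gives a system $\Sigma_{k+1}$ satisfying (b) and (c). This completes the recursion. Let $A$ be the inductive limit.

\smallskip
\eqref{I.basic} The algebra $A$ is separable, unital and nuclear. If $a\in A_k$ is nonzero, then $\pi_l(a)\neq0$ for some $l\geq k$, by the choice of the $\pi_l$. Then $\varphi_l(a)$ is nonzero in every fibre of $A_{l+1}$, so it generates $A_{l+1}$ as an ideal. Every nonzero closed ideal of $A$ meets some $A_k$ nontrivially. Hence $A$ is simple.

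Each $A_k$ has a tracial state, and therefore so does $A$. Let $\tau$ be one, and let $\lambda$ be its value on the projection $(1\otimes e,0)\in A_{k+1}$. The normalized trace of this projection is at most $1/p_{k+1}$ in every fibre, so $\lambda\leq1/p_{k+1}$. For $a\in A_k$ we have
\[
\tau(a)=\tau((a\otimes e,0))+(1-\lambda)\tr(\pi_k(a)),
\]
where $\tr$ is normalized. Thus $\|\tau|_{A_k}-\tr\circ\pi_k\|\leq2/p_{k+1}$. Any two tracial states of $A$ consequently differ by at most $4/p_{k+1}$ in norm on $A_k$. Since $k$ is arbitrary, they are equal.

\smallskip
\eqref{I.full} We claim that $\Sigma_k$ has no strict solution in $M_{m_k}((A^{\op})^{\cU})$, for any $k$ and $\cU$. Suppose it had one. Representing its entries by families of contractions, we would obtain a strict solution in $M_{m_k}(A^{\op})$. Approximating once more by contractions, we would obtain a solution in $M_{m_k}(A_l^{\op})$ for some $l\geq k$. This contradicts (c), and the claim follows.

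Now suppose that $\psi\colon A\to M_m((A^{\op})^{\cU})$ is $n$-full. Choose $k$ with $(m_k,n_k)=(m,n)$. The restriction of $\psi$ to $A_k$ is $n$-full, so (b) contradicts the claim.

\smallskip
\eqref{I.poly} By (b), the system $\Sigma_1$ has a strict solution $b$ in $A$. By the claim, it has none in $A^{\op}$. List its conditions as $\|P_j(x)\|\leq c_j$, and choose rational numbers $c_j'$ with $\|P_j(b)\|<c_j'<c_j$. Extend the list of pairs $(P_j,c_j')$ by the pairs $(x_i,1)$, one for each variable. With new variables $y_j$, put
\[
Q_0(x,y):=\sum_j\bigl(P_j(x)^*P_j(x)+y_j^*y_j-(c_j')^2\bigr)^2 .
\]
This polynomial has a zero in $A$, given by $x=b$ and
\[
y_j=\bigl((c_j')^2-P_j(b)^*P_j(b)\bigr)^{1/2}.
\]

Suppose that $\|Q_0(x,y)\|<\theta^2$ for a tuple in some unital \cstar-algebra. The summands of $Q_0$ are positive, so $\|P_j(x)\|^2\leq(c_j')^2+\theta$ for all $j$. In particular, $(1+\theta)^{-1/2}x$ is a tuple of contractions. If $\theta>0$ is small enough, depending only on $\Sigma_1$ and the $c_j'$, this tuple is a strict solution of $\Sigma_1$. For such $\theta$ we therefore have $\|Q_0(x,y)\|\geq\theta^2$ for all tuples in $A^{\op}$.

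Let $Q$ be an integer multiple of $Q_0$ which has coefficients in $\bbZ[i]$ and has norm at least $1$ at every tuple in $A^{\op}$. The adjoint operation is a conjugate-linear, multiplicative, $*$-preserving isometry of $A$ onto $A^{\op}$. Hence $\overline Q$ has norm at least $1$ at every tuple in $A$.

\smallskip
\eqref{I.morita} If a unital \cstar-algebra $E$ is Morita equivalent to its opposite, then there is a full $*$-homomorphism $E\to M_m(E^{\op})$ for some $m$. If $A\subseteq E\subseteq A^{\cU}$, then the composition
\[
A\to E\to M_m(E^{\op})\to M_m((A^{\op})^{\cU})
\]
is full, contrary to \eqref{I.full}.

Suppose instead that $E$ is elementarily equivalent to $A$. By the Keisler--Shelah theorem for metric structures \cite[Theorem~5.7]{BBHU}, there is an ultrafilter $\cU$ with $E^{\cU}\cong A^{\cU}$. In particular $E$ is unital. A full $*$-homomorphism $E\to M_m(E^{\op})$ would induce one from $A^{\cU}$ to $M_m((A^{\op})^{\cU})$. Its restriction to $A$ would again contradict \eqref{I.full}.

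\smallskip
\eqref{I.local} Let $F$ consist of the entries of a zero of $Q$. Choose $\varepsilon>0$ such that $\|Q(x)\|<1$ for every tuple $x$ within $\varepsilon$ of that zero. A subalgebra $E$ as in \eqref{I.local} contains such a tuple. If $E\cong E^{\op}$, then $E$ has a conjugate-linear $*$-automorphism, which takes $x$ to a tuple $x'$ in $E\subseteq A$ with $\|\overline Q(x')\|<1$. This contradicts \eqref{I.poly}.
\end{proof}

Theorem~\ref{T.main} follows from \eqref{I.poly}. For large $R$, the sentence $\inf_{\|x\|\leq R}\|Q(x)\|$ has value $0$ in $A$ and value at least $1$ in $A^{\op}$.

\begin{remark}
Fullness cannot be omitted from \eqref{I.full}. For a nonprincipal ultrafilter $\cU$ on the positive integers, the representations $\pi_k$ define an embedding of $A$ into $\prod_{\cU}M_{s_k}$. Each $M_{s_k}$ embeds into $A^{\op}$, so $A$ embeds into $(A^{\op})^{\cU}$.

On the other hand, every asymptotic morphism $(\psi_t)$ from $A$ to $A^{\op}\otimes\cK$ tends pointwise to zero. Otherwise $\psi_t(1)$ would be asymptotic to a continuous path of nonzero projections. These are all equivalent to one projection in some $M_m(A^{\op})$, which is full because $A$ is simple. Conjugating into the corresponding corner and passing to an ultrapower would contradict \eqref{I.full}. This is so although $A$ satisfies the UCT and is therefore $KK$-equivalent to $A^{\op}$.
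\end{remark}

\begin{remark}\label{R.limits}
Our obstruction depends on the fibres being finite-dimensional, and it does not reach Kirchberg algebras. Indeed, \eqref{I.full} fails for every unital Kirchberg algebra $E$: it embeds into $\cO_2$ by \cite{kirchberg-phillips}, and $\cO_2$ embeds into $E^{\op}$. We also do not know whether an algebra as in Theorem~\ref{T.main} can have stable rank one.
\end{remark}

\end{document}
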